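\documentclass[english]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
\textbf{\Large Optimal $L^2$-Stability in the Convergence of the Allen-Cahn Equation to Mean Curvature Flow with $90^\circ$-Contact Angle}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\textbf{Abstract.} We study the Allen-Cahn equation with Neumann boundary condition in dimension $N\geq2$, near a smooth mean curvature flow which meets the boundary orthogonally. The known convergence theorems in strong norms require the $L^2$-distance $\eta$ of the initial value from an approximate solution to be $\Oc(\eps^{5/2})$ or smaller. We remove this restriction. On the whole interval of smooth existence, the largest possible $L^2$-error is comparable to $\min\{1,\eta+(\eta/\sqrt\eps)^{N/(N-1)}\}$. In particular, the usual linear error estimate holds up to $\eta=\Oc(\eps^{N/2})$, convergence holds up to $\eta=o(\eps^{1/2})$, and neither range can be enlarged.
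\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} Primary 35K57; Secondary 35B25, 35B35, 53E10.\\
\textbf{Key words:} Sharp interface limit, Allen-Cahn equation, mean curvature flow, contact angle, stability threshold

\tableofcontents

\section{Introduction}
Let $N\geq 2$, let $\Omega\subseteq\R^N$ be a smooth bounded domain with outer normal $\nu$, and let $\eps>0$ be small. The subject of this paper is the problem
\begin{alignat}{2}
\partial_tu^\eps-\Delta u^\eps+\eps^{-2}f'(u^\eps)&=0&\qquad&\text{in }Q_T:=\Omega\times(0,T),\label{AC1}\\
\partial_\nu u^\eps&=0&&\text{on }\partial\Omega\times(0,T),\\
u^\eps|_{t=0}&=u_0^\eps&&\text{in }\Omega.\label{AC3}
\end{alignat}
The potential $f\in C^\infty(\R)$ satisfies
\[
f(\pm1)=f'(\pm1)=0,\quad f''(\pm1)>0,\quad f>0\text{ on }(-1,1),\quad uf'(u)>0\text{ for }|u|>1.
\]
The model goes back to Allen and Cahn \cite{AC}. Its solutions form layers of width $\eps$ between the phases $\pm1$. As $\eps\to0$, the layers move by mean curvature and meet $\partial\Omega$ at a right angle, cf.\ Rubinstein, Sternberg, Keller \cite{RSK}. Proofs by comparison arguments were given in \cite{Chen1,ESS,KKR}, and proofs by geometric measure theory in \cite{Ilmanen,MT,Kagaya}.

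Estimates in strong norms come from the method of de Mottoni and Schatzman \cite{dMS}. One constructs an approximate solution $u_A^\eps$ from a smooth flow. Then one controls $u^\eps-u_A^\eps$ with a spectral estimate, cf.\ Chen \cite{Chen2}, and Gronwall's inequality. This requires
\[
\|u_0^\eps-u_A^\eps|_{t=0}\|_{L^2(\Omega)}\leq\eta
\]
with a very small $\eta$, and gives an error $\Oc(\eta)$. Abels and Moser \cite{AM} carried this out with boundary contact for $N=2$, $\eta=\Oc(\eps^{5/2})$ and short times. Moser \cite{Moser} treated all dimensions and the full time interval. There $\eta$ is at most of order $\eps^{k(N)+1/2}$ with $k(N)=\max\{2,N/2\}$, and in the borderline case a small constant or a short time is needed. Angles close to $90^\circ$ are considered in \cite{AM2}. The relative entropy method of Fischer, Laux, Simon \cite{FLS}, extended to boundary contact by Hensel and Moser \cite{HM}, allows rougher perturbations. It bounds an $L^1$-error by the square root of an initial relative energy, and does not resolve errors below order $\eps$.

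We determine how the error depends on $\eta$, without a smallness assumption. Theorem \ref{main} shows that the largest value of $\sup_t\|u^\eps(t)-u_A^\eps(t)\|_{L^2(\Omega)}$, over all uniformly bounded initial values as above, lies between two constant multiples of
\begin{equation}\label{modulus}
\omega_\eps(\eta):=\min\Big\{1,\ \eta+\Big(\frac{\eta}{\sqrt\eps}\Big)^{\frac N{N-1}}\Big\}.
\end{equation}
Here $\eta\geq\eps^M$, where $M$ is arbitrary but fixed. Moreover, the complete estimate of \cite{AM,Moser}, including the gradient terms, holds on the full time interval for $\eta\leq R\eps^{N/2}$ and every $R$. In the plane this replaces $\eps^{5/2}$ by the optimal $\eps$.

The second term in \eqref{modulus} is isoperimetric. A perturbation of size $\eta$ can contain sheets of the wrong phase with thickness $\eps$ and area $\eta^2/\eps$. Such sheets enclose a volume of order $(\eta^2/\eps)^{N/(N-1)}$. It is less clear that this volume can really be converted, because a flat sheet needs thickness of order $\eps|\log\eps|$ to survive for a time of order one. Our examples let the sheets thicken themselves in many stages, at a summable cost.

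Section \ref{sec:prelim} collects what we use from \cite{AM,Moser}. In Section \ref{sec:clear} we show that a perturbation of small density at some scale is flattened or removed at that scale. This adapts Brakke's clearing-out and height estimates \cite{Brakke}, the monotonicity formula of Huisken \cite{Huisken} and Ilmanen \cite{Ilmanen}, its reflected form in \cite{MT}, and the discrepancy bounds of \cite{Modica,Kagaya}. In Section \ref{sec:barrier} we build barriers of Fife-McLeod type \cite{FM} with a variable shift. Shifts normalized by their slope were used for planar fronts by Matano and Nara \cite{MN}, among others. Our barriers have errors proportional to the shift, also at the contact set. Section \ref{sec:diff} combines these tools over all scales. For the tangential gradient it uses a decomposition along translated profiles, as in Kapitula \cite{Kapitula}. Section \ref{sec:lower} contains the examples. For the effect of fragmented data on unbalanced bistable equations see Alfaro, Hamel, Roques \cite{AHR}. The main theorem is stated and proved in Section \ref{sec:result}.

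\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and the Optimal Profile}
Let $\Gamma=(\Gamma_t)_{t\in[0,T]}$ be a smooth mean curvature flow of compact, connected, embedded hypersurfaces. We assume that $\Gamma_t$ meets $\partial\Omega$ orthogonally along $\partial\Gamma_t$, and nowhere else, and that it divides $\Omega$ into a positive and a negative phase. Fix $M\geq N$ and $R_0\geq2$. Unless stated otherwise, constants $c,C>0$ depend only on these data and on $f$. The parameter $\eps$ is always small in terms of all constants chosen. We write $\jb z:=1+|z|$, and we fix $m>0$ and $\kappa\in(0,\frac1{10})$ with $f''\geq m$ on $[\pm1-4\kappa,\pm1+4\kappa]$.

Let $\theta$ solve $\theta''=f'(\theta)$, $\theta(0)=0$, $\theta(\pm\infty)=\pm1$. Then $\theta'>0$, and $\theta\mp1$ decays exponentially at $\pm\infty$ together with all derivatives. Furthermore, cf.\ \cite[Section 2.3]{AM},
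\begin{equation}\label{gap}
\int_\R\phi'^2+f''(\theta)\phi^2\,dz\geq c\|\phi\|_{H^1(\R)}^2\qquad\text{if }\int_\R\phi\,\theta'\,dz=0.
\end{equation}

\subsection{Curvilinear Coordinates and the Approximate Solution}\label{sec:approx}
We use two facts from \cite[Sections 3 and 5.1, in particular Lemma 5.10]{Moser}. For $N=2$ and low order they are due to \cite{AM}. Let $\Sigma:=\Gamma_0$.
\begin{enumerate}
\item There are $\delta>0$ and smooth coordinates $(r,s)\in[-2\delta,2\delta]\times\Sigma$ on a neighbourhood of $\Gamma_t$ in $\overline\Omega$, depending smoothly on $t$. The interface is $\{r=0\}$, the sign of $r$ is that of the phase, and $\partial\Omega$ corresponds to $s\in\partial\Sigma$. On $\Gamma$,
\[
|\nabla r|=1,\qquad\nabla|\nabla r|^2=0,\qquad\nabla r\cdot\nabla s=0,\qquad\partial_tr=\Delta r.
\]
We set $\Gamma(\delta):=\{|r|<\delta\}$. The derivatives in $s$ and $r$ define $\nabla_\tau$ and $\partial_n$.
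\item There are smooth functions $u_A^\eps$ which satisfy \eqref{AC1} and the boundary condition up to uniform errors of any prescribed order in $\eps$. All their derivatives in the variables $(x/\eps,t/\eps^2)$ are bounded. With functions $h_\eps(s,t)$ that are bounded in every $C^k$,
\begin{alignat}{2}
|u_A^\eps-\theta(r/\eps-h_\eps)|&\leq C\eps^2+C\eps e^{-c\dist(s,\partial\Sigma)/\eps}&\quad&\text{in }\Gamma(2\delta),\label{uA1}\\
|u_A^\eps\mp1|+\eps|\nabla u_A^\eps|&\leq C\eps^2+Ce^{-c\dist(x,\Gamma_t)/\eps}&&\text{in the phase }\pm.\label{uA2}
\end{alignat}
\end{enumerate}
The last bounds express that the inner corrections start at order $\eps^2$, that the boundary layer terms start at order $\eps$, and that all of them decay exponentially. By interpolation, any fixed number of derivatives of $\partial_\nu u_A^\eps$ is of arbitrarily high order as well. After adding a cut-off of $\dist(\cdot,\partial\Omega)\,\partial_\nu u_A^\eps$, we therefore assume $\partial_\nu u_A^\eps=0$.

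\subsection{The Rescaled Problem}
Up to Section \ref{sec:result} we use $(x/\eps,t/\eps^2)$ as variables, call them $(x,t)$ again, and drop the superscript $\eps$. Let $\Omega_\eps:=\Omega/\eps$, $\Sigma_\eps:=\Sigma/\eps$, $T_\eps:=T/\eps^2$ and
\[
\Nc u:=\partial_tu-\Delta u+f'(u).
\]
We take $u_A$ of such high order that $|\Nc u_A|\leq C\eps^{M+3}$. A function is \emph{slow} if it has the form $G_\eps(\eps x,\eps^2t)$ with $G_\eps$ bounded in every $C^k$. We use the coordinates $z:=r/\eps-h_\eps$ and $y:=s/\eps\in\Sigma_\eps$. Their gradients are slow, and Taylor expansion at $r=0$ gives
\begin{equation}\label{geom}
\begin{gathered}
\big||\nabla z|^2-1\big|\leq C\eps^2\jb z^2,\qquad|\nabla z\cdot\nabla y|+|\partial_\nu z|\leq C\eps\jb z,\\
\big|(\nabla,\nabla^2,\partial_t)|\nabla z|^2\big|+|\partial_tz-\Delta z|+|\nabla_y(\nabla z\cdot\nabla y)|\leq C\eps^2\jb z.
\end{gathered}
\end{equation}

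Two auxiliary functions are needed. First, extend $r$ to a smooth function $\tilde r$ on $\overline\Omega\times[0,T]$ which vanishes only on $\Gamma$. By the angle condition, $\partial_\nu\tilde r/\tilde r$ is smooth on the boundary. Choose a smooth $\psi$ with $\partial_\nu\psi=-\partial_\nu\tilde r/\tilde r$ and put $\varphi:=e^\psi\tilde r/\eps$. Then $\eps\varphi$ is slow, $\partial_\nu\varphi=0$, and $|\varphi|$ is comparable to the rescaled distance from $\Gamma_t$. We fix $\delta_1>0$ such that the tube
\[
\Tc:=\{(x,t):|\varphi|\leq\delta_1/\eps\}
\]
lies in the rescaled $\Gamma(\delta)$, with $\frac12\leq|\nabla z|\leq2$ on $\Tc$.

Second, let $b=b(y)$ be positive in the interior of $\Sigma_\eps$, with $\eps b$ slow, and equal to a small multiple of $\dist(y,\partial\Sigma_\eps)$ in a collar of width $c/\eps$. We can arrange that in $\Tc$
\begin{equation}\label{bprop}
|u_A-\theta(z)|\leq C\eps^2+C\eps e^{-b},\qquad|(\partial_t-\Delta)e^{-b}|\leq\tfrac m4e^{-b},\qquad-\partial_\nu b\geq c.
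\end{equation}

Now let $u$ solve $\Nc u=0$, $\partial_\nu u=0$ with $|u(\cdot,0)|\leq R_0$. We write $v:=u-u_A$ and $v_0:=v(\cdot,0)$, and we assume
\[
\|v_0\|_{L^2(\Omega_\eps)}^2\leq E,\qquad E\geq\eps^{2M-N}.
\]
In the original variables $E=\eps^{-N}\eta^2$. The density of the perturbation at scale $\sigma$ is
\[
\mu(x,\sigma):=\sigma^{1-N}\int_{\Omega_\eps}e^{-|x-x'|/\sigma}v_0(x')^2\,dx'.
\]
Comparison with the ODE gives $|u|\leq\min\{R_0,1+Ce^{-ct}\}$, and hence $|\nabla u|\leq C$ for $t\geq1$. The function $v$ solves a linear equation with bounded potential and right-hand side $-\Nc u_A$. An $L^2$-estimate with weight $e^{-|x-x'|}$ and local parabolic regularity give
\begin{equation}\label{smooth}
(v^2+|\nabla v|^2)(x,t)\leq C(t_0)\big(\mu(x,1)+\eps^{2M+6}\big)\qquad\text{for }1\leq t\leq t_0.
\end{equation}
Finally, $u$ cannot touch a smooth function $w$ from below for the first time at a point where $\Nc w>0$ and, if the point is on the boundary, $\partial_\nu w\geq0$. Indeed, in both cases $\nabla(u-w)=0$ and $\nabla^2(u-w)\leq0$ at that point.

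\section{Clearing-Out Estimate}\label{sec:clear}
\begin{Theorem}\label{clear}
For every $\lambda\in(0,1)$ there are $\delta_\lambda,\sigma_\lambda>0$ with the following property. If $E\leq\eps^{1-N}$ and
\[
\sigma_\lambda\leq\sigma\leq\delta_\lambda/\eps,\qquad\mu(x_0,\sigma)\leq\delta_\lambda,\qquad\pm\varphi(x_0,\sigma^2)\geq\lambda\sigma,
\]
then $|u(x_0,\sigma^2)\mp1|\leq e^{-\delta_\lambda\sigma}$.
\end{Theorem}
Let $\en:=\frac12|\nabla u|^2+f(u)$ and $\xi:=\frac12|\nabla u|^2-f(u)$. We first need a bound for $\xi$.

\begin{Lemma}\label{discr}
It holds $\xi\leq Ct^{-1/4}$ for $1\leq t\leq\eps^{-2}$.
\end{Lemma}
\textit{Proof.} Let $G(u):=2\cosh(KR_0)-\cosh(Ku)$ with $K\geq1$. Then $G\geq1$ and $G''\leq-1$ on $[-R_0,R_0]$. For large $K$ we have $2fG''-G'f'\leq0$ on $[-1,1]$: near $\pm1$ both terms have this sign, and elsewhere $f\geq c$. So $2fG''-G'f'\leq Ce^{-ct}$ along $u$.

The Neumann condition implies $|\partial_\nu|\nabla u|^2|\leq C\eps$. Choose $\psi\geq0$, bounded in $C^2$ uniformly in $\eps$, with $\eps\partial_\nu\psi>\frac12\partial_\nu|\nabla u|^2$. Put $\omega:=Lt^{-1/4}$, $F:=f+\omega G$ and $P:=\frac12|\nabla u|^2-F(u)-\eps\psi$. For large $L$ we have $P<0$ at $t=1$.

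Suppose that $P$ reaches zero. The first such point is interior, since $\partial_\nu P<0$. There $|\nabla u|^2\geq2f+2\omega$, so $\omega\leq C$ and $|F'|\leq C|\nabla u|$. From $\nabla P=0$ we get $\nabla^2u\nabla u=F'\nabla u+\eps\nabla\psi$, and thus $|\nabla^2u|^2\geq F'^2-C\eps$. Therefore
\begin{align*}
0\leq(\partial_t-\Delta)P&=-|\nabla^2u|^2+F'f'+\omega G''|\nabla u|^2-\omega'G+\eps\Delta\psi\\
&\leq\omega(2fG''-G'f')-2\omega^2+C\omega/t+C\eps\leq-2\omega^2+C\omega/t+Ct^{-1/2}.
\end{align*}
This is false for large $L$.\hfill$\square$

\medskip\noindent\textit{Proof of Theorem \ref{clear}.} Since $|\partial_t\varphi|\leq C\eps$, we may halve $\lambda$ and assume $\pm\varphi_0(x_0)\geq\lambda\sigma$, where $\varphi_0:=\varphi(\cdot,0)$. For $t\in[1,\sigma^2]$ let $\tau:=\sigma^2+1-t$.

\textit{Step 1: The kernel.} If $x_0$ is within $c/\eps$ of the boundary, let $Y$ be Fermi coordinates with $Y_N=\dist(\cdot,\partial\Omega_\eps)$. We normalize the tangential variables so that $\nabla Y(x_0)$ is orthogonal. Let $d_1,d_2$ be the distances of $Y(x)$ from $Y(x_0)$ and from its mirror image in $\{Y_N=0\}$. With a fixed cut-off $\chi$ of small support, equal to one near zero, put
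\[
\Psi:=\sum_i\chi(\eps d_i)^2\,\tau^{\frac{1-N}2}e^{-d_i^2/4\tau}.
\]
For all other $x_0$ we use only one term, with $d_1=|x-x_0|$. In both cases $\partial_\nu\Psi=0$. Since $d_i\geq c|x-x_0|$, we have $\nabla^2d_i^2=2I+\Oc(\eps d_i)$ and $|\nabla d_i^2|^2=4d_i^2(1+\Oc(\eps d_i))$. The expression
\[
B[\Psi]:=\en(\partial_t+\Delta)\Psi-\nabla^2\Psi(\nabla u,\nabla u)+(\nabla\Psi\cdot\nabla u)^2/\Psi
\]
is subadditive in $\Psi$. Where $\chi=1$, a single term $\Psi_i$ gives $\Psi_i[\frac\xi{2\tau}+\Oc(\eps\tau^{-1/2}\jb{d_i^2/\tau}^{3/2}\en)]$. We use this for $d_i^2/\tau\leq(\eps^2\tau)^{-1/6}$, and the Gaussian decay elsewhere. The result is
\begin{equation}\label{B}
B[\Psi]\leq\frac{\xi}{2\tau}\Psi+C\frac{(\eps^2\tau)^{1/4}}\tau\,\en\Psi+C\eps^{N+3}\tau\,\en.
\end{equation}

\textit{Step 2: Weighted monotonicity.} Let $\lambda_1\in(0,1)$, $\ell:=\lambda_1\sigma$ and $w:=1+\varphi_0^2/\ell^2$. We assume that $\sigma$ is large in terms of $\lambda_1$ and that $\eps\sigma\leq\lambda_1$. The constants in Steps 2 and 3 do not depend on $\lambda_1$. Set
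\[
\Theta:=\int w\Psi\en\,dx,\qquad D:=\int w\Psi(\partial_tu+\nabla u\cdot\nabla\log\Psi)^2\,dx.
\]
For fields $X$ tangent to the boundary, $\int\partial_tu\,X\cdot\nabla u=\int\nabla X:(\en I-\nabla u\otimes\nabla u)$. With $X=w\nabla\Psi-\Psi\nabla w$ this yields
\[
\Theta'=-D+\int wB[\Psi]\,dx-\int\Psi\,\nabla^2w:(\en I-\nabla u\otimes\nabla u)\,dx.
\]
Here $\nabla^2w=2\ell^{-2}\nabla\varphi_0\otimes\nabla\varphi_0+\Oc(\eps w/\ell)$ and $\en I-\nabla u\otimes\nabla u\geq-\xi I$. The total energy is at most $C\eps^{1-N}$ at $t=1$ by \eqref{uA2} and \eqref{smooth}, and it decreases. Also $w\leq C(\eps\ell)^{-2}$. Hence \eqref{B} gives
\begin{equation}\label{Theta}
\Theta'\leq-D+C\Big(\frac1\tau+\frac1{\ell^2}\Big)\int w\Psi\xi_+\,dx+C\Big(\frac{(\eps^2\tau)^{1/4}}\tau+\frac\eps\ell\Big)\Theta+\frac{C\eps^2}{\lambda_1^2}.
\end{equation}

Let $\kappa':=\kappa t^{-1/12}$. Where $\dist(u,\{\pm1\})\geq\kappa'$, Lemma \ref{discr} gives $\xi_+\leq Ct^{-1/12}f(u)$. Elsewhere we use $\xi_+\leq|\nabla u|^2$. Let $g$ be continuous, equal to $u\mp1$ for $|u\mp1|\leq\kappa'$, affine between these two intervals, and constant beyond them. Then $|g|\leq C\sqrt f$, $g'\geq-C\kappa'$ and $gf'\geq-C\kappa'f$. The equation gives
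\[
\int g'(u)|\nabla u|^2w\Psi=-\int g(u)\big[w\Psi\big(\partial_tu+\nabla u\cdot\nabla\log\Psi+f'(u)\big)+\Psi\nabla w\cdot\nabla u\big].
\]
Since $|\nabla w|\leq Cw/\ell$, we obtain
\[
\int w\Psi\xi_+\,dx\leq C(t^{-1/12}+\ell^{-1})\Theta+C\sqrt{\Theta D}.
\]
We insert this in \eqref{Theta} and absorb $D$. The coefficient of $\Theta$ becomes at most a constant times
\[
(\tau^{-1}+\ell^{-2})(t^{-1/12}+\ell^{-1})+(\tau^{-1}+\ell^{-2})^2+\tau^{-1}(\eps^2\tau)^{1/4}+\eps/\ell.
\]
Its integral over $[1,\sigma^2]$ is bounded. Thus $\Theta(\sigma^2)\leq C\Theta(1)+C$.

\textit{Step 3: Closeness to a well.} We have $\en\leq C(|\nabla u_A|^2+f(u_A))+C(v^2+|\nabla v|^2)$. By \eqref{uA2} and $w\leq1+\varphi_0^2$, the first part contributes at most $C$ to $\Theta(1)$. For the second part we use \eqref{smooth} and $w(x)\leq C\lambda_1^{-2}w(x_0)\jb{|x-x_0|/\sigma}^2$. Therefore
\[
\Theta(\sigma^2)\leq C+C\lambda_1^{-2}\big(\mu(x_0,\sigma)+\eps\big)w(x_0).
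\]
If $\dist(u(x_0,\sigma^2),\{\pm1\})>\kappa$, the gradient bound gives $\Theta(\sigma^2)\geq cw(x_0)$. But $w(x_0)\geq(\lambda/\lambda_1)^2$. This is a contradiction if we choose first $\lambda_1/\lambda$ and then $\delta_\lambda$ small.

\textit{Step 4: The sign and the rate.} The initial values $u_A(\cdot,0)+\alpha v_0$, $\alpha\in[0,1]$, all satisfy the hypotheses. By continuity, the well found in Step 3 does not depend on $\alpha$. For $\alpha=0$, Step 3 applies at $(x_0,t)$ for all $t\in[\sigma_\lambda^2,\sigma^2]$. At $t=\sigma_\lambda^2$ this solution is close to $u_A$ by \eqref{smooth}. Hence the well is $\pm1$.

After adjusting the constants, the same argument gives $|u\mp1|\leq\kappa$ for $|x-x_0|\leq c\lambda\sigma$ and $\sigma^2/2\leq t\leq\sigma^2$, because $\mu(x,\sqrt t)\leq C\mu(x_0,\sigma)$ there. For small $c_1$, the integral $I(t):=\int(u\mp1)^2e^{-c_1|x-x_0|}dx$ then satisfies $I'\leq-mI+Ce^{-c\lambda\sigma}$ on this time interval. Finally, $|u(x_0,\sigma^2)\mp1|^{N+2}\leq CI(\sigma^2)$ by the gradient bound.\hfill$\square$

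\section{Construction of Super- and Subsolutions}\label{sec:barrier}
On some time interval let $1\leq\sigma(t)\leq1/\eps$ with $|\sigma'|\leq1/\sigma$. Let $h,A,S$ be positive functions of $(y,t)$. They will be the shift of the layer, a bound for it, and the source in its heat equation. We assume that for some $C_0\geq1$ and all $j+2l\leq3$
\begin{gather}
|\nabla_y^j\partial_t^lh|\leq C_0A\sigma^{-j-2l},\quad|\nabla_y^j\partial_t^lS|\leq C_0S\sigma^{-j-2l},\quad\eps^{M+2}\leq S\leq A\sigma^{-2},\label{H1}\\
\partial_th-\Delta_th\geq S-C_0\eps A/\sigma,\qquad|\partial_{\nu_t}h|\leq C_0\eps A\quad\text{on }\partial\Sigma_\eps.\label{H2}
\end{gather}
Here $\Delta_t$ and $\nu_t$ are the Laplacian and the conormal for the metric of the rescaled interface at time $t$. Let $\Zc[F]:=F/|\nabla F|$. With constants $c_*,L,\kappa_1,\kappa_2$ we define on $\Tc$
\begin{gather*}
q:=\kappa_1\sigma S\big(\sigma e^{-Lb/\sigma}-e^{-b}\big),\qquad k:=h+q,\qquad\zeta:=\Zc[z+k],\qquad\zeta_0:=\Zc[z],\\
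\varpi:=1+\sigma e^{-b},\qquad\beta_*:=2\kappa\frac{\cosh(c_*\varphi)}{\cosh(c_*\delta_1/\eps)},\qquad\beta:=\kappa_2S\varpi+\beta_*,\\
\overline u:=u_A+\theta(\zeta)-\theta(\zeta_0)+\beta,\qquad\underline u:=u_A+\theta(\Zc[z-k])-\theta(\zeta_0)-\beta.
\end{gather*}
The terms containing $b$ compensate the errors at the contact set.

\begin{Lemma}\label{barrier}
The constants above and $\sigma_0,\vartheta_0>0$ can be chosen, depending on $C_0$, such that the following holds for $\sigma\geq\sigma_0$ at every point of $\Tc$ with
\begin{equation}\label{H3}
\vartheta A\leq\vartheta_0\sigma^2S,\qquad\text{where }\vartheta:=A/\sigma+\eps\sigma.
\end{equation}
\begin{enumerate}
\item $\Nc\overline u>0$, and $\partial_\nu\overline u\geq0$ at boundary points.
\item $|\overline u-u_A|\leq C\min\{1,A\}+\beta_*$. If $\pm z\geq C(1+A)$, then $u_A$ and $\overline u-\beta_*$ are within $\kappa/3$ of $\pm1$. This applies in particular where $\pm\varphi\geq\delta_1/(2\eps)$.
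\item Let $k'(y,t)$ satisfy the bounds \eqref{k1} below, and let $k-k'\geq c'A$ for some $c'>0$. Then $\theta(\zeta)\geq\theta(\Zc[z+k'])-CAe^{-c\sigma}$, with $c$ depending on $c'$.
\end{enumerate}
The symmetric assertions hold for $\underline u$.
\end{Lemma}
\textit{Proof.} By \eqref{H1} and \eqref{H3} we have $\vartheta\leq\vartheta_0$, and
\[
\Ec:=\vartheta\varpi A/\sigma^2\quad\text{satisfies}\quad\eps^2A\leq\eps\varpi A/\sigma\leq\Ec\leq\vartheta_0S\varpi.
\]
We show that all errors are $\Oc(\Ec)$. The constants $C$ are independent of $\kappa_2$, $\sigma_0$ and $\vartheta_0$.

\textit{The shift.} On the boundary, $\partial_\nu q=\kappa_1\sigma[(L-1)S(-\partial_\nu b)+(\sigma-1)\partial_\nu S]$. We fix $L$ so large that this is non-negative. For $\sigma_0\geq L$ we also have $q\geq0$. Moreover,
\[
(\partial_t-\Delta)q\geq\kappa_1\sigma Se^{-b}|\nabla b|^2-C\kappa_1S.
\]
In the collar $|\nabla b|\geq c$, and outside it $\sigma e^{-b}\leq1$. So we can fix $\kappa_1$ such that $S+(\partial_t-\Delta)q\geq cS\varpi$. From \eqref{H1},
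\begin{gather}
0\leq k\leq CA,\qquad|\nabla k|\leq CA/\sigma,\label{k1}\\
|\nabla^2k|+|\nabla^3k|+|\partial_tk|+|\nabla\partial_tk|\leq C\varpi A/\sigma^2\leq CA/\sigma.\label{k2}
\end{gather}
Thus $n:=|\nabla(z+k)|$ and $n_0:=|\nabla z|$ lie in $[\frac14,4]$, and $|n-n_0|\leq CA/\sigma$. Since $z=n\zeta-k$,
\begin{equation}\label{zzeta}
\jb z\leq C\jb\zeta(1+A),\qquad\eps\jb z\leq C\vartheta\jb\zeta.
\end{equation}
The operators $\partial_t-\Delta$ and $\partial_\nu$, applied to $h(y,t)$, differ from those in \eqref{H2} by $\Oc(\eps|\nabla_yh|+\eps\jb z|\nabla_y^2h|)$ and $\Oc(\eps\jb z|\nabla_yh|)$, respectively. As $\varpi\geq\sigma$ on the boundary, we obtain
\begin{equation}\label{k3}
(\partial_t-\Delta)k\geq cS\varpi-C\jb\zeta\Ec,\qquad\partial_\nu k\geq-C\jb\zeta\Ec.
\end{equation}

\textit{The profile.} Let $F$ be smooth, $\ell:=\log|\nabla F|$ and $Z:=\Zc[F]$. From $\nabla Z=\nabla F/|\nabla F|-Z\nabla\ell$ we compute
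\[
\Nc\theta(Z)=\theta'a_0+2(\theta'+Z\theta'')a_1-(Z\theta'+Z^2\theta'')a_2-Z\theta'a_3.
\]
The derivatives of $\theta$ are evaluated at $Z$, and
\[
a_0[F]=\frac{\partial_tF-\Delta F}{|\nabla F|},\quad a_1[F]=\frac{\nabla F\cdot\nabla\ell}{|\nabla F|},\quad a_2[F]=|\nabla\ell|^2,\quad a_3[F]=\partial_t\ell-\Delta\ell.
\]
By \eqref{geom}, $|a_i[z]|\leq C\eps^2\jb z$. Put $p:=n^2-n_0^2=2(\nabla z\cdot\nabla y)\cdot\nabla_yk+|\nabla k|^2$. The coefficient $\nabla z\cdot\nabla y$ is slow and $\Oc(\vartheta\jb\zeta)$. Hence \eqref{k1} and \eqref{k2} give $|p|+|\nabla p|\leq CA/\sigma$ and $|(\nabla,\nabla^2,\partial_t)p|\leq C\jb\zeta\Ec$. The last bound then also holds for $\log(n/n_0)$. Consequently
\[
a_0[z+k]-a_0[z]=\frac{(\partial_t-\Delta)k}n+\Oc(\Ec),\qquad a_i[z+k]-a_i[z]=\Oc(\jb\zeta\Ec)\quad(i=1,2,3).
\]
If $g$ and $g'$ decay exponentially, then
\begin{equation}\label{gdiff}
\jb z|g(\zeta)-g(\zeta_0)|\leq CA,\qquad|\theta(\zeta)-\theta(\zeta_0)|\leq C\min\{1,A\}.
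\end{equation}
For $A\geq1$ this follows from \eqref{zzeta}. For $A\leq1$ it follows from the mean value theorem: $|\zeta-\zeta_0|\leq CA\jb z$, and all intermediate points have modulus at least $c|z|-C$. With \eqref{k3} we arrive at
\begin{equation}\label{prof}
\Nc\theta(\zeta)-\Nc\theta(\zeta_0)\geq c\theta'(\zeta)S\varpi-C\Ec,\qquad\partial_\nu\big(\theta(\zeta)-\theta(\zeta_0)\big)\geq-C\Ec.
\end{equation}
For the second inequality we used $\partial_\nu Z=\partial_\nu F/|\nabla F|-Z\partial_\nu\ell$, the bound $|\partial_\nu z|\leq C\eps\jb z$, and $\eps A\leq\Ec$ on the boundary.

\textit{Ad 1.} By \eqref{geom} and \eqref{bprop}, the function $\varrho:=u_A-\theta(\zeta_0)$ satisfies
\begin{equation}\label{rho}
|\varrho|\leq C\eps^2+C\eps e^{-b}\leq C\eps\varpi/\sigma.
\end{equation}
Write $U:=\theta(\zeta)$ and $U_0:=\theta(\zeta_0)$, so that $\overline u=U+\varrho+\beta$. Then
\begin{align*}
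\Nc\overline u={}&\Nc u_A+\Nc U-\Nc U_0+\big[f'(U+\varrho)-f'(U)-f'(U_0+\varrho)+f'(U_0)\big]\\
&+(\partial_t-\Delta)\beta+f'(\overline u)-f'(\overline u-\beta).
\end{align*}
The bracket is $\Oc(|\varrho|A)=\Oc(\Ec)$. For small $c_*$ and large $\sigma_0$ we have $|(\partial_t-\Delta)\beta|\leq\frac m2\beta$. Since $S\varpi\leq2\vartheta_0$, we may assume $|\varrho|+\beta\leq3\kappa$. Either $U$ is within $\kappa$ of a well, or $\theta'(\zeta)\geq c$. Hence $f'(\overline u)-f'(\overline u-\beta)\geq(m-C\theta'(\zeta))\beta$. Finally, $\theta'(\zeta)\beta_*\leq Ce^{-c/\eps}$, because $A\leq\vartheta_0/\eps$. Altogether
\[
\Nc\overline u\geq(c-C\kappa_2)\theta'(\zeta)S\varpi+\big(\tfrac m2\kappa_2-C\vartheta_0\big)S\varpi-C\eps^{M+3}.
\]
This is positive if we choose first $\kappa_2$ and then $\vartheta_0$ small. On the boundary, $\partial_\nu\beta\geq c\kappa_2S\varpi$ for large $\sigma_0$. So \eqref{prof} also gives $\partial_\nu\overline u\geq0$.

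\textit{Ad 2.} This follows from \eqref{zzeta}, \eqref{gdiff}, \eqref{rho} and $S\varpi\leq2A/\sigma\leq2\vartheta_0$.

\textit{Ad 3.} With $\zeta':=\Zc[z+k']$ we have $\zeta-\zeta'\geq\frac{c'}4A-C|\zeta'|A/\sigma$. If $\zeta<\zeta'$, then $|\zeta'|\geq c\sigma$ and $\zeta'-\zeta\leq C|\zeta'|A/\sigma\leq|\zeta'|/2$. Now use the decay of $\theta'$.

The assertions for $\underline u$ follow by exchanging the two phases.\hfill$\square$

\section{Difference Estimate}\label{sec:diff}
In this section $\Gamma_t(\delta)$ denotes the rescaled time slice of $\Gamma(\delta)$.
\begin{Theorem}\label{diff}
\begin{enumerate}
\item It holds $\|v(t)\|_{L^2(\Omega_\eps)}^2\leq C(E+E^{\frac N{N-1}})$ for all $t\in[0,T_\eps]$.
\item If $E\leq R^2$ and $\eps$ is small in terms of $R$, then
\[
\int_0^{T_\eps}\eps^2\|\nabla v\|^2_{L^2(\Omega_\eps)}+\|\nabla v\|^2_{L^2(\Omega_\eps\setminus\Gamma_t(\delta))}+\|\nabla_\tau v\|^2_{L^2(\Gamma_t(\delta))}\,dt\leq C_RE.
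\]
\end{enumerate}
\end{Theorem}
We may assume $E\leq c_E\eps^{1-N}$ with a small constant $c_E$. Otherwise the first assertion follows from $|v|\leq2R_0$. We put
\[
\rho:=K(1+E)^{\frac1{N-1}},\qquad t_1:=\lambda_2^2/\eps^2.
\]
The constants are chosen in the following order: $C_0$; the constants of Lemma \ref{barrier}; $\lambda$, $\lambda'$, $\lambda_2$ small; $t_0$, $K_1$, $K_2$, $K$, $K_3$ large; $c_E$ small. In particular we will have $t_0\leq\rho^2\leq t_1\leq\min\{T_\eps,\eps^{-2}\}$.

\subsection{Choice of the Shift}
For a finite measure or a function $g\geq0$ on $\Sigma_\eps\subseteq\R^N$ and $0<t\leq\eps^{-2}$ let
\[
\mathcal Q_tg(y):=\int_{\Sigma_\eps}\frac{\sqrt t\,dg(y')}{(t+|y-y'|^2)^{N/2}}.
\]
These operators are uniformly bounded on $L^1$ and $L^2$, and $|\nabla_y^j\partial_t^l\mathcal Q_tg|\leq Ct^{-j/2-l}\mathcal Q_tg$. Let $P_t$ be the Neumann heat semigroup on $\Sigma_\eps$. Then
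\begin{equation}\label{PQ}
P_{t-t'}\mathcal Q_{t'}g\leq C\mathcal Q_tg\quad(0<t'<t),\qquad P_{t-t'}\mathcal Q_{t'}g\geq c\,\mathcal Q_tg\quad(t/2\leq t'<t).
\end{equation}
Indeed, the Gaussian upper bound shows that the kernel of $P_t$ is dominated by that of $C\mathcal Q_t$. The kernel of $\mathcal Q_{t-t'}\mathcal Q_{t'}$ is at most $Ct^{(1-N)/2}$. It is also at most $C\sqrt t\,|y-y'|^{-N}$, since one of the two steps covers half the distance. This proves the first bound. For the second, half the mass of the heat kernel lies within distance $C\sqrt t$ of $y$, and there $\mathcal Q_{t'}g\geq c\,\mathcal Q_tg(y)$.

Let $\Lambda$ be the push-forward of $v_0^2\,dx$, restricted to $\Gamma_0(2\delta)$, under $y(\cdot,0)$. For $(x,t)\in\Tc$, $t\leq t_1$ and $x'\in\Gamma_0(2\delta)$ we have $|y(x,t)-y(x',0)|\leq C|x-x'|+C\eps t$. All other $x'$ have distance at least $c/\eps$ from $x$. Hence
\begin{equation}\label{muQ}
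\mu(x,\sqrt t)\leq C\mathcal Q_t\Lambda(y)+C\eps^{N-1}E\qquad\text{for }(x,t)\in\Tc,\ 1\leq t\leq t_1.
\end{equation}
With a small constant $c$ we define
\[
g_1:=K_1\Lambda,\qquad g_2(y):=K_2\Big(\int e^{-c|y-y'|}\,d\Lambda(y')+\eps^{N-1}E\Big)^{1/2}.
\]
Then $g_1$ has mass at most $K_1E$, and $\|g_2\|_{L^2}^2\leq CK_2^2E$. For $0<t\leq t_1$ let $\sigma:=\sqrt t$ and
\[
a(t):=\Big(\frac{\rho\sqrt t}{\rho+\sqrt t}\Big)^{1/2}e^{\frac12\sqrt{t/t_1}},\qquad\gamma(t):=\frac{ta'}a=\frac14\,\frac\rho{\rho+\sqrt t}+\frac14\sqrt{t/t_1}\leq\frac12,
\]
\[
A:=a^2\mathcal Q_tg_1+a\,\mathcal Q_tg_2,\qquad S:=\frac\gamma tA,\qquad h(t):=\int_0^tP_{t-t'}S(t')\,dt'.
\]
Note that $a^2$ is comparable to $\min\{\rho,\sqrt t\}$. From \eqref{PQ} and $a\gamma/t=a'$ we get $h\leq CA$, and $h\geq cA$ for $t\leq\rho^2$. Schauder estimates up to the boundary, on cylinders of size $\sqrt t/2$, give the derivative bounds in \eqref{H1}. The constant part of $g_2$ gives $S\geq\eps^{M+2}$ for $t\geq1$. The metrics at times $t$ and $0$ differ by $\Oc(\eps^2t)$, so \eqref{H2} holds. The constant $C_0$ is independent of all the parameters listed after it.

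Let $\lambda\leq\vartheta_0/8$ and $\lambda_2\leq\vartheta_0/4$. Then the formula for $\gamma$ shows that \eqref{H3} holds on
\[
\mathcal G:=\big\{(x,t)\in\Tc:\ t_0\leq t\leq t_1,\ A\leq\lambda\min\{\rho,\sqrt t\}\big\}.
\]
We use $\|\mathcal Q_tg\|_\infty\leq Ct^{(1-N)/(2p)}\|g\|_p$ for $p=1,2$, and $E\leq(\rho/K)^{N-1}$. For large $K$ this gives
\begin{equation}\label{late}
A\leq\frac\lambda2\rho\Big(\frac{\rho^2}t\Big)^{1/4},\qquad\mu(\cdot,\sqrt t)\leq\delta_{\lambda'}\qquad\text{for }\rho^2\leq t\leq t_1.
\end{equation}
Finally, $\min\{x_1+x_2,(x_1+x_2)^2\}\leq2x_1+4x_2^2$ for $x_1,x_2\geq0$. Therefore
\begin{equation}\label{mass}
\int_{\Sigma_\eps}\min\{A,A^2\}\,dy\leq C\rho E.
\end{equation}

\subsection{Comparison}
\begin{Lemma}\label{comp1}
It holds $\underline u\leq u\leq\overline u$ on $\mathcal G$.
\end{Lemma}
\textit{Proof.} We treat $\overline u$. Choose $\lambda_2\leq\min\{\delta_{\lambda'},\delta_1/2\}$. On $\mathcal G$ we have $\mathcal Q_t\Lambda\leq C/K_1$. So \eqref{muQ} gives $\mu(x,\sqrt t)\leq\delta_{\lambda'}$ if $K_1$ is large and $c_E$ is small. Thus Theorem \ref{clear} applies at all points of $\mathcal G$ with $|\varphi|\geq\lambda'\sqrt t$. By Lemma \ref{barrier}, 1., it suffices to check $u<\overline u$ in three cases.

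\textit{Case $t=t_0$.} Here $k\geq cA$ and $\gamma\geq\frac18$. Lemma \ref{barrier}, 3., with $k'=0$ gives $\overline u-u_A\geq cA/t_0$ for large $t_0$. By \eqref{smooth}, $|v|\leq C(t_0)g_2/K_2$. Since $g_2(y')\geq e^{-c|y-y'|}g_2(y)$, we have $g_2\leq C(t_0)A$. We take $K_2$ large.

\textit{Case $\pm\varphi=\delta_1/\eps$.} Here $|u\mp1|\leq\kappa$ by Theorem \ref{clear}, while $\overline u\geq\pm1+\frac53\kappa$.

\textit{Case $A=\lambda\min\{\rho,\sqrt t\}$.} By \eqref{late} we have $t<\rho^2$. Hence $k\geq c\lambda\sqrt t$ and $\beta\geq c\lambda\varpi/\sqrt t$. In view of \eqref{rho},
\[
\overline u\geq\theta(\zeta)+c\lambda/\sqrt t.
\]
If $\varphi\leq-\lambda'\sqrt t$, then $u\leq-1+e^{-\delta_{\lambda'}\sqrt t}<\overline u$ for large $t_0$. Otherwise $\zeta\geq c\lambda\sqrt t$, provided that $\lambda'/\lambda$ is small. Then $\overline u\geq1+c\lambda/(2\sqrt t)>1+Ce^{-ct}\geq u$.\hfill$\square$

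\medskip
For $t\in[t_1,T_\eps]$ we define new barriers with
\[
\sigma:=\sqrt{t_1},\qquad h:=A:=A_1e^{(t-t_1)/t_1},\qquad S:=A/t_1,
\]
where $A_1$ is $K_3$ times the maximum of the previous $A(\cdot,t_1)$. This maximum is comparable to the minimum, because $\sqrt{t_1}$ is comparable to the diameter of $\Sigma_\eps$. So \eqref{mass} remains true. Conditions \eqref{H1} and \eqref{H2} are clear. Condition \eqref{H3} holds on all of $\Tc$, since $A/\sigma\leq C\eps\rho$ and $c_E$ is small.

\begin{Lemma}\label{comp2}
For $t\in[t_1,T_\eps]$ we have $\underline u\leq u\leq\overline u$ in $\Tc$, and $|u\mp1|\leq\kappa/2$ where $\pm\varphi\geq\delta_1/(2\eps)$.
\end{Lemma}
\textit{Proof.} Let $K_3$ be large. At $t=t_1$ the new $k$ exceeds the old one by $A_1/2$, and the new $\beta$ exceeds the old one by $\kappa_2A_1/(2t_1)$. By Lemma \ref{barrier}, 3., the new barriers strictly enclose the old ones, and hence $u$. The second assertion holds at $t_1$ by \eqref{late} and Theorem \ref{clear}.

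As long as the second assertion holds with $\kappa$ in place of $\kappa/2$, the barriers strictly enclose $u$ on $\{|\varphi|=\delta_1/\eps\}$, and therefore in $\Tc$. Then Lemma \ref{barrier}, 2., gives $|u\mp1|<\kappa/2$ on $\{\pm\varphi=\delta_1/(2\eps)\}$. Comparison with the constants at distance $\kappa/2$ from $\pm1$ gives the second assertion with $\kappa/2$. By continuity, both assertions persist up to $T_\eps$.\hfill$\square$

\subsection{Proof of Theorem \ref{diff}}
\textit{Ad 1.} Let $\mathcal L_t$ be the set where $u(\cdot,t)$ and $u_A(\cdot,t)$ are not within $4\kappa$ of a common well. Testing the equation for $v$ with $v$ gives
\begin{equation}\label{energy}
\frac12\frac d{dt}\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2+\frac m2\|v\|_{L^2}^2\leq C\int_{\mathcal L_t}v^2\,dx+CE.
\end{equation}
Gronwall's inequality settles $t\leq t_0$. It remains to show $\int_{\mathcal L_t}v^2\leq C\rho E$ for $t\geq t_0$.

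Let $t\leq t_1$. By Theorem \ref{clear},
\[
\mathcal L_t\subseteq\{\mu(\cdot,\sqrt t)>\delta_{\lambda'}\}\cup\{|\varphi|\leq\sqrt t\}.
\]
The first set is empty for $t\geq\rho^2$. For smaller $t$ its measure is at most $C\int\mu\,dx\leq C\sqrt t\,E\leq C\rho E$. The second set lies in $\Tc$, and we integrate over it along the lines $y=\text{const}$.
\begin{itemize}
\item On a line outside $\mathcal G$ we have $A\geq\lambda\sqrt t\geq1$. Its contribution is at most $C\sqrt t\leq CA$.
\item On a line in $\mathcal G$, Lemma \ref{comp1} and Lemma \ref{barrier}, 2., show that $|z|\leq C(1+A)$ on $\mathcal L_t$. There $\beta_*\leq e^{-c/\eps}$, so $|v|\leq C\min\{1,A\}$.
\end{itemize}
In both cases the line contributes at most $C\min\{A,A^2\}$, and \eqref{mass} applies. For $t\geq t_1$, Lemma \ref{comp2} shows that $\mathcal L_t$ lies in $\Tc$, and only the second case occurs.

\medskip\noindent\textit{Ad 2.} Constants may now depend on $R$. By the first part and \eqref{energy}, $\|v(t)\|_{L^2}^2\leq CE$ and $\int_0^t\|\nabla v\|_{L^2}^2\leq C(1+t)E$. This controls the first term, and also the other terms on any fixed interval $[0,t_*]$.

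By \eqref{late} we have $A\leq Ct^{-1/4}$ for $\rho^2\leq t\leq T_\eps$. So for $t\geq t_*$, with $t_*$ large, $\mathcal L_t\subseteq\{|z|\leq C\}$ and $|v|\leq Ct_*^{-1/4}$ on $\{|\varphi|\leq\delta_1/(2\eps)\}$. Fix a small $\delta_2>0$, and let $O_t$ be the complement of $\{|z|<\delta_2/\eps\}$ in $\Omega_\eps$. Test the equation with $\tilde\chi^2v$, where the slow cut-off $\tilde\chi$ vanishes near the interface and equals one on $O_t$. The cut-off errors are $\Oc(\eps^2\|v\|_{L^2}^2)$, so
\begin{equation}\label{outer}
\int_{t_*}^{T_\eps}\int_{O_t}v^2+|\nabla v|^2\,dx\,dt\leq CE.
\end{equation}

Let $V:=\chi(\eps z)v$, where $\chi=1$ on $[-\delta_2,\delta_2]$ and $\chi=0$ outside $(-2\delta_2,2\delta_2)$. For fixed $(y,t)$ we regard $V$ as a function of $z\in\R$, and write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2(\R)$. Let $\theta_\alpha:=\theta(\cdot+\alpha)$. Since $\|V\|_\infty$ is small, the implicit function theorem gives
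\[
V=\theta_\alpha-\theta+\phi,\qquad(\phi,\theta_\alpha')=0,
\]
with $|\alpha|+\|\phi\|_\infty\leq C\|V\|_\infty$ and $|\alpha|+\|\phi\|\leq C\|V\|$. With $c_0:=\|\theta'\|^2$, the constraint yields $d\alpha=(dV,\theta_\alpha')/(c_0-(\phi,\theta_\alpha''))$. Hence $G:=\frac{c_0}2\alpha^2+\frac12\|\phi\|^2$ satisfies $dG=(\Phi,dV)$, where
\[
\Phi:=\phi+\tilde\alpha\theta_\alpha',\qquad\tilde\alpha:=\frac{c_0\alpha}{c_0-(\phi,\theta_\alpha'')}.
\]
We have $\Phi-V=\tilde\alpha\theta_\alpha'-(\theta_\alpha-\theta)$, and differentiation gives $\|\nabla_y(\Phi-V)\|\leq C\|V\|_\infty\|\nabla_yV\|$. Furthermore,
\[
-\partial_z^2V+f'(\theta+V)-f'(\theta)=(-\partial_z^2+f''(\theta_\alpha))\phi+\Oc(\phi^2).
\]
By \eqref{gap}, the scalar product of this expression with $\Phi$ is at least $c\|\phi\|_{H^1}^2$.

Write $dx=J\,dz\,dy$ with slow $J$, and test the equation for $v$ with $\chi\Phi/J$. Using \eqref{bprop}, we get
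\[
\int\Big[\partial_tV\frac\Phi J+\nabla V\cdot\nabla\frac\Phi J+\big(f'(\theta+V)-f'(\theta)\big)\frac\Phi J\Big]dx=\mathcal R,
\]
where, with all integrals restricted to the support of $\chi$,
\[
|\mathcal R|\leq C\int_{O_t}(|v|+|\nabla v|)(|\Phi|+|\nabla\Phi|)+C\int\big((\eps^2+\eps e^{-b})|V|+\eps^{M+3}\big)|\Phi|.
\]
We pass to the coordinates $(z,y)$. The first order terms contain $\partial_zV\,\Phi$ with the coefficient $\partial_tz-\nabla z\cdot\nabla\log J$. This is $\Oc(\eps^2\jb z)$ by \eqref{geom}, because
\[
\Delta z=\nabla z\cdot\nabla\log J+\partial_z|\nabla z|^2+\operatorname{div}_y(\nabla z\cdot\nabla y).
\]
The coefficient of $\nabla_yV\,\Phi$ is $\Oc(\eps)$. On the support of $\chi$, the $L^2$-norms of $\eps\jb z\partial_zV$ and $\eps\jb z\partial_z\Phi$ are bounded by a constant times $X:=\eps\|V\|+\delta_2\|\phi\|_{H^1}$. So \eqref{geom} yields
\[
\frac d{dt}\int G\,dy+c\int\|\phi\|_{H^1}^2+\|\nabla_yV\|^2\,dy\leq C\int X^2+X\|\nabla_yV\|\,dy+|\mathcal R|.
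\]
The displayed constants are independent of $\delta_2$. For small $\delta_2$ we can therefore absorb the $\phi$-part of $X$.

On $O_t$, the function $\Phi-V$ and its gradient are exponentially small relative to $\|V\|+\|\nabla_yV\|$. The one-dimensional Sobolev inequality across the collar gives
\[
\eps\int e^{-b}\|V\|^2\,dy\leq C\int\eps^2\|V\|^2+\eps\|V\|\,\|\nabla_yV\|\,dy.
\]
By Young's inequality we conclude
\[
\frac d{dt}\int G\,dy+c\int\|\nabla_yV\|^2\,dy\leq C\eps^2E+C\int_{O_t}v^2+|\nabla v|^2\,dx.
\]
We integrate over $[t_*,T_\eps]$ and use \eqref{outer} and $0\leq G\leq C\|V\|^2$. Since $|\nabla_\tau v|\leq C|\nabla_yv|+C\eps|\partial_zv|$, the proof is complete.\hfill$\square$

\section{Construction of Unstable Initial Values}\label{sec:lower}
In this section $u$ solves the rescaled problem with continuous initial value $u(\cdot,0)\geq-1-\kappa$. Then $u\geq-1-\kappa e^{-mt}$. We say that $u$ \emph{fills} a set at time $t$ if $u(\cdot,t)\geq1-\kappa$ on it. Filling a ball of radius $R$ turns out to cost only a volume of order $R^{N-1}$.

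\begin{Theorem}\label{seed}
There are $c,C,R_1>0$ with the following property. If $R\geq R_1$ and $\overline{B_{4R}(x_0)}\subseteq\Omega_\eps$, there are a compact set $Z\subseteq B_{4R}(x_0)$ with $|Z|\leq CR^{N-1}$ and a time $t\leq2R^2$ such that every $u$ which fills $Z$ at time $0$ fills $B_{cR}(x_0)$ at time $t$.
\end{Theorem}

\subsection{Three Subsolutions}
Let $W$ be large and $e^{-\sqrt W}\leq\gamma\leq1/W$. Put $\beta_\gamma(t):=c_1\gamma+\kappa e^{-mt/2}$, with a small constant $c_1$.

\begin{Lemma}\label{sub}
Let $\Uc$ be a relatively open subset of $\Omega_\eps\times[0,\tau]$ which stays away from $\partial\Omega_\eps$. Let $d$ be continuous. Where $|d|<2W$, let it be smooth with $|\nabla d|=1$ and $\partial_td-\Delta d\leq-\gamma$. Assume that $u$ fills $\{d>-W\}\cap\overline\Uc$ at time $0$. Assume also that at each point of the lateral boundary of $\Uc$ either $d\leq-W$ or $u\geq1-\beta_\gamma$. Then $u\geq1-\beta_\gamma$ on $\Uc\cap\{d\geq2W\}$.
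\end{Lemma}
\textit{Proof.} Let $\theta_W$ be a smooth monotone modification of $\theta$ which equals $\theta$ on $[1-W,W-1]$ and $\pm1$ for $\pm z\geq W$, with $|\theta_W''-f'(\theta_W)|\leq Ce^{-cW}$. Let $q:=C_1(1-e^{-mt/2})$ and $w:=\theta_W(d-q)-\beta_\gamma$. As in the proof of Lemma \ref{barrier},
\[
\Nc w\leq\theta_W'\,(C\beta_\gamma-\gamma-q')-m\beta_\gamma-\beta_\gamma'+Ce^{-cW}.
\]
This is negative for small $c_1$, large $C_1$ and large $W$. The hypotheses give $w\leq u$ on the parabolic boundary, and hence in $\Uc$.\hfill$\square$

\medskip
We denote shells by $\mathcal S(x_0,R,W):=\{x:||x-x_0|-R|\leq4W\}$. All sets used in the next lemma are assumed to lie compactly in $\Omega_\eps$.

\begin{Lemma}\label{three}
There are $c_2,c_3,c_4\in(0,1)$ such that the following holds for large $W$.
\begin{enumerate}
\item Let $R\geq W^2$ and $\gamma\geq W/R^2$. If $u$ fills $\mathcal S(x_0,R,W)$ at time $0$, then
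\[
u\geq1-\beta_\gamma(t)\quad\text{on }\partial B_{R(t)}(x_0)\text{ for }t\leq c_2W/\gamma,\qquad R(t):=\sqrt{R^2-2(N-1)t}.
\]
\item Let $W^2\leq R\leq e^{\sqrt W/2}$. For every $x_0$ there are $2N$ points $x_i\in B_{2R}(x_0)$ such that, if $u$ fills all $\mathcal S(x_i,R,W)$ at time $0$, then it fills $B_{c_3R}(x_0)$ at time $c_4R^2$.
\item Let $p:=3N+7$, $\gamma:=W^{-2p-2}$, $R\geq W^{3p}/2$ and $|x_0|=R$. Assume that $u$ fills $B_{c_3W^p}(x_0)$ at time $0$. Assume that $u\geq1-\beta_\gamma(t)$ on $\partial B_{\tilde R(t)}(0)$ for $t\leq1/\gamma$, where $\tilde R$ is continuous and $R-1\leq\tilde R<R$. Then at time $1/\gamma$ the solution fills
\[
\big\{x:\ R\leq|x|\leq R+8W^3,\ \big|Rx/|x|-x_0\big|\leq W^{p+1}\big\}.
\]
\end{enumerate}
\end{Lemma}
\textit{Proof.} We apply Lemma \ref{sub} three times. Note that $\beta_\gamma(t)\leq\kappa$ for $t\geq C$.

\textit{Ad 1.} Take the ball $B_{2R}(x_0)$ as domain, and $d:=3W-C_2\gamma t-||x-x_0|-R(t)|$. Choose $c_2$ such that $C_2\gamma t\leq W/2$ and $R(t)\geq R/2$. Where $|d|<2W$, the function $d$ is smooth and $\partial_td-\Delta d\leq-C_2\gamma+CW/R^2$. This is at most $-\gamma$ for large $C_2$. On $\partial B_{R(t)}(x_0)$ we have $d\geq2W$.

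\textit{Ad 2.} Let $\alpha>0$ be small in terms of $N$ and $c_2$, and let $\gamma:=W/R^2$. Up to a translation, we take the centres $\pm(1-\alpha)Re_i$. Let $\Uc_t$ be the intersection of the $2N$ balls of radius $R(t)$ with these centres. By the first part, $u\geq1-\beta_\gamma$ on $\partial\Uc_t$. Also $\Uc_0\subseteq[-\alpha R,\alpha R]^N$. With $R':=2\sqrt N\alpha R$ we use
\[
d:=|x|-R'+\frac t{4R'},\qquad0\leq t\leq\tau:=4R'\Big(R'-\frac{\alpha R}4\Big)\leq16N\alpha^2R^2.
\]
Initially $d\leq-W$ on $\overline{\Uc_0}$. Where $|d|<2W$ we have $0<|x|\leq2R'$, and thus $\partial_td-\Delta d\leq-1/(4R')\leq-\gamma$. For small $\alpha$ we have $\tau\leq c_2R^2$ and $\Uc_\tau\supseteq B_{3\alpha R/4}(0)$. Hence $u$ fills $\{\alpha R/3\leq|x|\leq2\alpha R/3\}$ at time $\tau$. This annulus contains a ball of radius $\alpha R/6$.

\textit{Ad 3.} Use coordinates $(x',x_N)$ centred at $x_0$, with the $x_N$-axis along the outer normal of the sphere. Let $L:=W^{p-1}$, $a:=W^{2N+2}$ and
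\[
h(x',t):=a\Big(1+\frac t{L^2}\Big)^{\frac{1-N}2}\exp\Big(-\frac{|x'|^2}{4(L^2+t)}\Big)-2\gamma t-3W.
\]
Then $\partial_th-\Delta h=-2\gamma$, $|\nabla h|\leq Ca/L\ll1$ and $|\nabla^2h|\leq Ca/L^2$. Let $d$ be the signed distance to the graph of $h$, positive below it. Where $|d|<2W$,
\[
\partial_td-\Delta d\leq-\tfrac32\gamma+C(a^3+Wa^2)L^{-4}\leq-\gamma,
\]
because $a^3L^{-4}=W^{-2}\gamma$. We take
\[
\Uc_t:=\{|x'|<W^{p+2},\ |x_N|<2a\}\setminus\overline{B_{\tilde R(t)}(0)}.
\]
Since $R\geq W^{3p}/2$, we have $x_N\geq-2$ on $\overline{\Uc_t}$. The Gaussian term in $h$ is at most one for $|x'|=W^{p+2}$, and also for $t=0$ and $|x'|\geq c_3W^p/2$. So $d\leq-W$ at these points of $\overline\Uc$. The same holds for $x_N=2a$. The rest of $\overline{\Uc_0}$ lies in $B_{c_3W^p}(x_0)$, and the rest of the lateral boundary lies on the sphere. Hence Lemma \ref{sub} applies. At $t=1/\gamma$ and for $|x'|\leq2W^{p+1}$ we have
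\[
h\geq caW^{-2(N-1)}-2-3W\geq10W^3.
\]
Thus $d\geq2W$ on the set in question.\hfill$\square$

\subsection{Proof of Theorem \ref{seed}}
Let $W_0$ be large and $W_{j+1}:=W_j^3$. We construct times $T_j\leq W_j^p$ and a bounded sequence $(K_j)$ with the following property.
\begin{quote}
If $R\geq W_j^p$ and $\overline{B_{2R}(x_0)}\subseteq\Omega_\eps$, there is a compact set $Z\subseteq B_{2R}(x_0)$ with $|Z|\leq K_jR^{N-1}$ such that every $u$ which fills $Z$ at time $0$ fills $\mathcal S(x_0,R,W_j)$ at time $T_j$.
\end{quote}
For $j=0$ take $T_0=0$ and the shell itself.

Assume the property for $j$, and write $W=W_j$. Given a radius $R^+\geq W^{3p}$ and the centre $0$, put $R:=R^+-4W^3$. Choose at most $C(R/W^{p+1})^{N-1}$ points on $\partial B_R(0)$ such that every point of this sphere is within $W^{p+1}$ of one of them. For each of these points take the $2N$ shells of radius $W^p$ from Lemma \ref{three}, 2. Let $Z$ be the union of the sets which the induction hypothesis provides for these small shells and for $\mathcal S(0,R,W)$. Then $Z\subseteq B_{2R^+}(0)$ and
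\[
|Z|\leq K_jR^{N-1}+CK_jW^{p(N-1)}\Big(\frac R{W^{p+1}}\Big)^{N-1}\leq K_j\Big(1+\frac C{W_j}\Big)(R^+)^{N-1}.
\]
If $u$ fills $Z$ at time $0$, it fills all these shells at time $T_j$. After the further time $c_4W^{2p}$, it fills the balls of radius $c_3W^p$ around the chosen points.

We apply Lemma \ref{three}, 1., to the large shell with $\gamma=W^{-2p-2}$. It gives $u\geq1-\beta_\gamma$ on the moving sphere for a time $2/\gamma$, during which the radius decreases by less than one. Since $\beta_\gamma$ is decreasing, Lemma \ref{three}, 3., applies at every chosen point. So $u$ fills
\[
\{R\leq|x|\leq R+8W^3\}=\mathcal S(0,R^+,W_{j+1})
\]
at the time $T_{j+1}:=T_j+c_4W^{2p}+W^{2p+2}\leq W^{3p}$. All comparison domains lie in $B_{2R^+}(0)$. This proves the property for $j+1$ with $K_{j+1}=K_j(1+C/W_j)$. The sequence is bounded because $\sum_j1/W_j<\infty$.

Finally, let $R\geq R_1:=W_0^p$, and choose $j$ with $W_j^p\leq R<W_j^{3p}$. Let $Z$ be the union of the sets belonging to the $2N$ shells of radius $R$ in Lemma \ref{three}, 2., with $W=W_j$. Then $u$ fills $B_{c_3R}(x_0)$ at time $T_j+c_4R^2\leq2R^2$.\hfill$\square$

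\section{Convergence Result}\label{sec:result}
We return to the original variables. Let $N\geq2$, and let $\Gamma$ be a smooth mean curvature flow with $90^\circ$-contact angle on $[0,T]$, as in Section \ref{sec:prelim}. Let $\omega_\eps$ be given by \eqref{modulus}.

\begin{Theorem}\label{main}
Let $M\geq N$ and $R_0\geq2$, and let $u_A^\eps$ be the approximate solution from Section \ref{sec:prelim}. There are $\eps_0,c,C>0$ such that the following holds for all $\eps\in(0,\eps_0]$ and $\eta\geq\eps^M$. Consider initial values with
\begin{equation}\label{data}
\|u_0^\eps\|_{L^\infty(\Omega)}\leq R_0,\qquad\|u_0^\eps-u_A^\eps|_{t=0}\|_{L^2(\Omega)}\leq\eta.
\end{equation}
Let $u^\eps$ solve \eqref{AC1}-\eqref{AC3}, and set $v^\eps:=u^\eps-u_A^\eps$.
\begin{enumerate}
\item For all such initial values,
\[
\sup_{t\in[0,T]}\|v^\eps(t)\|_{L^2(\Omega)}\leq C\,\omega_\eps(\eta).
\]
\item For every $R>0$ there are $C_R,\eps_R>0$ such that, if $\eta\leq R\eps^{N/2}$ and $\eps\leq\eps_R$, then
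\begin{align*}
\sup_{t\in[0,T]}\|v^\eps(t)\|_{L^2(\Omega)}+\|\nabla v^\eps\|_{L^2(Q_T\setminus\Gamma(\delta))}&\leq C_R\,\eta,\\
\|\nabla_\tau v^\eps\|_{L^2(Q_T\cap\Gamma(\delta))}+\eps\|\partial_nv^\eps\|_{L^2(Q_T\cap\Gamma(\delta))}&\leq C_R\,\eta.
\end{align*}
\item There is a smooth $u_0^\eps$ with \eqref{data} and $\partial_\nu u_0^\eps=0$ such that
\[
\sup_{t\in[0,T]}\|v^\eps(t)\|_{L^2(\Omega)}\geq c\,\omega_\eps(\eta).
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}\upshape
\begin{enumerate}
\item Let $\eta=\eta_\eps\geq\eps^M$ tend to zero. An error estimate $\Oc(\eta_\eps)$ holds for all data with \eqref{data} if and only if $\eta_\eps=\Oc(\eps^{N/2})$. Convergence to the phases of $\Gamma$ in $L^\infty(0,T;L^2(\Omega))$ holds for all such data if and only if $\eta_\eps=o(\eps^{1/2})$. In particular, it can fail for $\eta_\eps=R\eps^{1/2}$, however small $R>0$ is.
\item These statements concern the worst initial value at a given distance. Special data much farther from $u_A^\eps$ may still converge, cf.\ \cite{Chen1}.
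\item The gradient estimates are proved only in the range of part 2. The proofs use the comparison principle, so they do not cover the vector-valued problem of \cite{Moser}. They also use the sign of $f'$ outside $[-1,1]$, which excludes further wells there.
\end{enumerate}
\end{Remark}

\noindent\textit{Proof of Theorem \ref{main}.} Let $E:=\eps^{-N}\eta^2$. Under the rescaling, the squared $L^2$-norm of $v^\eps(t)$ and the squared space-time $L^2$-norms of its gradient are all multiplied by $\eps^{-N}$. Moreover,
\[
\eps^N\big(E+E^{\frac N{N-1}}\big)=\eta^2+(\eta^2/\eps)^{\frac N{N-1}}.
\]
So parts 1 and 2 follow from Theorem \ref{diff} and $|v^\eps|\leq2R_0$.

For part 3 we work in the rescaled variables. It suffices to treat $E\leq c_5\eps^{1-N}$ for a small $c_5$, since $\omega_\eps$ is comparable to one for larger $E$. If $E\leq C_5$ for a large constant $C_5$, add a bump function with $L^2$-norm comparable to $\sqrt E$ to $u_A(\cdot,0)$. Then the claim holds at $t=0$.

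Otherwise let $R:=(c_6E)^{1/(N-1)}$ with a small $c_6$, so that $R\geq R_1$ for large $C_5$. For small $c_5$ we have $2R^2\leq T_\eps$. We also find a ball $B_{4R}(x_0)$ which, for $t\leq2R^2$, stays in the negative phase at distance $c/\eps$ from the interface and from the boundary. There $u_A=-1+\Oc(\eps^2)$. Let $Z$ be the set from Theorem \ref{seed}. Choose $\chi\in C_0^\infty(B_{4R}(x_0))$ with $0\leq\chi\leq1$, $\chi=1$ on $Z$ and $\int\chi^2\leq CR^{N-1}$. For small $c_6$, the initial value $u_A(\cdot,0)+2\chi$ satisfies \eqref{data}. It is at least $-1-\kappa$ and fills $Z$. By Theorem \ref{seed}, at some time $t\leq T_\eps$ we have $v\geq1$ on $B_{cR}(x_0)$. Therefore
\[
\|v(t)\|_{L^2(\Omega_\eps)}^2\geq cR^N\geq cE^{\frac N{N-1}}.
\]
Scaling back proves part 3.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{AM} H. Abels, M. Moser, Convergence of the Allen-Cahn equation to the mean curvature flow with $90^\circ$-contact angle in 2D, arXiv:1806.02065; Interfaces Free Bound. 21 (2019).
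\bibitem{AM2} H. Abels, M. Moser, Convergence of the Allen-Cahn equation with a nonlinear Robin boundary condition to mean curvature flow with contact angle close to $90^\circ$, SIAM J. Math. Anal. 54 (2022).
\bibitem{AHR} M. Alfaro, F. Hamel, L. Roques, Propagation or extinction in bistable equations: the non-monotone role of initial fragmentation, arXiv:2304.00828.
\bibitem{AC} S. M. Allen, J. W. Cahn, A microscopic theory for antiphase boundary motion and its application to antiphase domain coarsening, Acta Metall. 27 (1979).
\bibitem{Brakke} K. A. Brakke, The Motion of a Surface by Its Mean Curvature, Princeton University Press, 1978.
\bibitem{Chen1} X. Chen, Generation and propagation of interfaces for reaction-diffusion equations, J. Differential Equations 96 (1992).
\bibitem{Chen2} X. Chen, Spectrum for the Allen-Cahn, Cahn-Hilliard, and phase-field equations for generic interfaces, Comm. Partial Differential Equations 19 (1994).
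\bibitem{dMS} P. de Mottoni, M. Schatzman, Geometrical evolution of developed interfaces, Trans. Amer. Math. Soc. 347 (1995).
\bibitem{ESS} L. C. Evans, H. M. Soner, P. E. Souganidis, Phase transitions and generalized motion by mean curvature, Comm. Pure Appl. Math. 45 (1992).
\bibitem{FM} P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977).
\bibitem{FLS} J. Fischer, T. Laux, T. M. Simon, Convergence rates of the Allen-Cahn equation to mean curvature flow: a short proof based on relative entropies, SIAM J. Math. Anal. 52 (2020).
\bibitem{HM} S. Hensel, M. Moser, Convergence rates for the Allen-Cahn equation with boundary contact energy: the non-perturbative regime, Calc. Var. Partial Differential Equations 61 (2022).
\bibitem{Huisken} G. Huisken, Asymptotic behavior for singularities of the mean curvature flow, J. Differential Geom. 31 (1990).
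\bibitem{Ilmanen} T. Ilmanen, Convergence of the Allen-Cahn equation to Brakke's motion by mean curvature, J. Differential Geom. 38 (1993).
\bibitem{Kagaya} T. Kagaya, Convergence of the Allen-Cahn equation with a zero Neumann boundary condition on non-convex domains, Math. Ann. 373 (2019).
\bibitem{Kapitula} T. Kapitula, Multidimensional stability of planar travelling waves, Trans. Amer. Math. Soc. 349 (1997).
\bibitem{KKR} M. Katsoulakis, G. T. Kossioris, F. Reitich, Generalized motion by mean curvature with Neumann conditions and the Allen-Cahn model for phase transitions, J. Geom. Anal. 5 (1995).
\bibitem{MN} H. Matano, M. Nara, Large time behavior of disturbed planar fronts in the Allen-Cahn equation, J. Differential Equations 251 (2011).
\bibitem{MT} M. Mizuno, Y. Tonegawa, Convergence of the Allen-Cahn equation with Neumann boundary conditions, SIAM J. Math. Anal. 47 (2015).
\bibitem{Modica} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, Comm. Pure Appl. Math. 38 (1985).
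\bibitem{Moser} M. Moser, Convergence of the scalar- and vector-valued Allen-Cahn equation to mean curvature flow with $90^\circ$-contact angle in higher dimensions, arXiv:2105.07100; Asymptot. Anal. 131 (2023). Numbering refers to the arXiv version.
\bibitem{RSK} J. Rubinstein, P. Sternberg, J. B. Keller, Fast reaction, slow diffusion, and curve shortening, SIAM J. Appl. Math. 49 (1989).
\end{thebibliography}
\end{document}
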